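\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}

\begin{document}

\title[A short proof of the affineness criterion]{A short proof of the affineness criterion for algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C., F. and J.\,B. Sancho de Salas showed that, among smooth connected algebraic groups $G$, the affine ones are characterized by the $G$-invariance of all invertible sheaves on normal $G$-varieties. We give a short proof of their theorem. It rests on one observation: if $s$ is a section of a $G$-invariant invertible sheaf on $X$ and $x\in X$, then $g\mapsto s(gx)\,s(g^{-1}x)$ is a regular function on $G$. The action is never lifted to the sheaf or to a linear system.
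\end{abstract}

\setcounter{section}{-1}
\maketitle
\tableofcontents

\section{Introduction}

The ground field is algebraically closed, of any characteristic, and $G$ is a smooth connected algebraic group. The purpose of this paper is to give a short proof of the affineness criterion of C., F. and J.\,B. Sancho de Salas (\cite{Sancho}, Thm.~6.1), in its full form (Theorem \ref{criterion}):

\smallskip
{\sl When $G$ is affine, all invertible sheaves on normal $G$-varieties are $G$-invariant. In the other direction, $G$ is affine as soon as it acts faithfully on one smooth variety on which every invertible sheaf has a $G$-invariant positive power.}
\smallskip

The first ingredient is Proposition \ref{key}, and the simplification lies there. An invertible sheaf $\cL$ on $X$ is $G$-invariant when there is an isomorphism $\cL_{gx}\simeq\cM_g\otimes\cL_x$ over $G\times X$, for some invertible sheaf $\cM$ on $G$. Fix $x$ and read this isomorphism at $(g,x)$ and at $(g,g^{-1}x)$. It says that $\cL_{gx}\otimes\cL_{g^{-1}x}$ is trivial as a sheaf on $G$. Hence each section $s$ of $\cL$ gives a regular function on the group,
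$$f(g)=s(gx)\,s(g^{-1}x).$$
If $h\in G$ moves $x$, and $s$ vanishes at $hx$ but not at $x$, then $f(h)=0\neq f(1)$. So regular functions separate the points of $G$, and the textbook argument that embeds an affine group in $\GL_n$ shows that $G$ is affine.

The second ingredient, needed only for the first half of the criterion, is the description of the invertible sheaves on a product with a rational factor (Proposition \ref{product}). That half is classical (see \cite{Knop}, \S4, and \cite{Sansuc}, Lemme 6.6), and we include the usual short argument with divisors. As in \cite{Sancho}, the rationality of connected linear groups is quoted. It is the only non-elementary result that we quote, and the second half does not depend on it.

Let us compare this with earlier arguments. In \cite{Sancho} the second half is obtained from a projective action of $G$ on the complete linear system of $\cL$, which may have infinite dimension. The invariance isomorphisms are normalized by means of Rosenlicht's theorem on units and shown to be associative, and the linear system is proved to be a union of finite-dimensional stable subsystems (\cite{Sancho}, \S\S2--4). A divisor is then built on a power $X^m$ so that the resulting projective representation has finite kernel. The analogous affineness step in Koll\'ar's recent proof of the Chevalley--Barsotti theorem \cite{Kollar} also goes through a projective representation on a linear system and a specially chosen divisor. One may instead regard a translation-invariant sheaf on $G$ as an extension of $G$ by ${\mathbb G}_m$ (see the introduction of \cite{Rosengarten1}), but the group law of this extension again comes from the theorem on units. Rosengarten's related criterion, that a group with torsion Picard group is affine, is deduced in \cite{Rosengarten2} from the Chevalley--Barsotti theorem. The proof below uses none of these tools. Only the zeros of $f$ matter, so any invariance isomorphism will do, and there is no compatibility to be checked.

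The idea of Proposition \ref{key} has its origin in the theory of abelian varieties. Mumford (\cite{Mumford}, \S8) shows that a non-trivial $\cL\in\operatorname{Pic}^0$ has no non-zero section by using the triviality of $\cL\otimes(-1)^*\cL$. The pair of translates by $g$ and $g^{-1}$ also occurs, with $g$ fixed and $x$ variable, in the ampleness arguments based on the theorem of the square (\cite{Raynaud}; \cite{Brion2}, Prop.~3.3). Our contribution is to run Mumford's argument along the orbits of an arbitrary action, as a source of functions on the group. We do not know of an earlier proof of the criterion by this method.

Nothing in Sections \ref{notations}, \ref{separation} and \ref{rational} is new. The proofs are given there so that the reader can see the whole argument; no result of \cite{Sancho} is used.

\section{Notations and definitions}\label{notations}

We fix an algebraically closed field $k$. A {\it variety} is an integral separated scheme of finite type over $k$. Points are closed points, unless they are called generic. The letter $G$ always stands for a smooth connected algebraic group over $k$, with neutral element $1$.

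$\bullet$ We write $\cO(X)=H^0(X,\cO_X)$. For invertible sheaves $\cM$ on $Y$ and $\cL$ on $X$, the tensor product of their pull-backs to $Y\times X$ is denoted by $\cM\boxtimes\cL$.

$\bullet$ A {\it $G$-variety} is a variety $X$ with an action $\tau\colon G\times X\to X$, $\tau(g,x)=gx$. If the action is faithful, each point $h\neq1$ of $G$ moves some point of $X$, since an automorphism of a variety fixing all its points is the identity. This is the only consequence of faithfulness that we use.

$\bullet$ We use freely the following elementary facts.
\begin{enumerate}
\item[(a)] For varieties $X,Y$ one has $\cO(Y\times X)=\cO(Y)\otimes_k\cO(X)$, as one sees on finite affine coverings.
\item[(b)] A rational function on a normal variety is regular at $y$ if it has no pole along the prime divisors through $y$ (\cite{Hartshorne}, II.6.3A). Consequently, an invertible sheaf on a normal variety is trivial if it is trivial outside a closed subset of codimension $\geq2$.
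\item[(c)] A dominant morphism between varieties of the same dimension is finite over a non-empty open subset of the target (\cite{Hartshorne}, II, Ex.~3.7).
\item[(d)] A homomorphism of algebraic groups has closed image (\cite{Borel}, 1.4).
\end{enumerate}

\section{Separation of points}\label{separation}

This section contains two standard lemmas. The first says that divisors separate the points of a normal variety.

\begin{lem}\label{divisor}
Let $x\neq y$ be points of a normal variety $X$. There is a prime divisor $D\subset X$ with $y\in D$ and $x\notin D$.
\end{lem}

\begin{proof}
Let $U$ be an affine open neighbourhood of $x$ with $y\notin U$. Suppose that $\cO(U)\subset\cO_{X,y}$ inside $k(X)$. The induced morphism $\Spec\cO_{X,y}\to U\subset X$ agrees with the canonical one at the generic point, hence everywhere, as $X$ is separated. This gives $y\in U$, which is false. So some $\varphi\in\cO(U)$ is not regular at $y$. By (b), $\varphi$ has a pole along a prime divisor $D$ through $y$, and $D$ cannot meet $U$.
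\end{proof}

The second is the usual proof that affine groups are linear (\cite{Borel}, 1.9 and 1.10), in the form that underlies the affinization theorem (see \cite{Brion1}, \S3).

\begin{lem}\label{linear}
Assume that for each point $h\neq 1$ of $G$ there is $f\in\cO(G)$ with $f(h)\neq f(1)$. Then $G$ is affine.
\end{lem}

\begin{proof}
For $f\in\cO(G)$ put $(R_gf)(u)=f(ug)$. By (a) there are finitely many $a_i,b_i\in\cO(G)$ with $f(ug)=\sum_i a_i(u)b_i(g)$, that is, $R_gf=\sum_i b_i(g)a_i$. So the translates $R_gf$ span a finite-dimensional space $V_f$. The formula
$$R_g(R_{g'}f)=R_{gg'}f=\sum_i b_i(gg')a_i$$
shows that $g\mapsto R_g$ is a homomorphism of algebraic groups $\rho_f\colon G\to\GL(V_f)$.

If $\rho_f(h)=1$, then $f(h)=(R_hf)(1)=f(1)$. Thus the closed sets $\ker\rho_f$ have only the point $1$ in common, and by noetherianity the same is true of finitely many of them. The direct sum of the corresponding representations is a homomorphism $G\to\GL(V)$ which is injective on points. By (d), its image $H$ is an affine variety. By (c), $G\to H$ is finite over a non-empty open subset of $H$, and hence over all its translates, which cover $H$. So $G$ is finite over $H$, and therefore affine.
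\end{proof}

\section{Regular functions from invariant invertible sheaves}

\begin{dfn}[\cite{Sancho}, \S3, after \cite{Raynaud}]
An invertible sheaf $\cL$ on a $G$-variety $X$ is {\it $G$-invariant} if, for some invertible sheaf $\cM$ on $G$, there is an isomorphism
\begin{equation}\label{inv}
\tau^*\cL\simeq\cM\boxtimes\cL .
\end{equation}
\end{dfn}

\begin{prop}\label{key}
Let $\cL$ be a $G$-invariant invertible sheaf on a $G$-variety $X$, let $s\in H^0(X,\cL)$ and let $x\in X$. There exists $f\in\cO(G)$ such that, for every $g\in G$,
$$f(g)=0\quad\Longleftrightarrow\quad s(gx)=0\ \text{ or }\ s(g^{-1}x)=0.$$
\end{prop}

\begin{proof}
Define $\alpha,\beta\colon G\to X$ by $\alpha(g)=gx$ and $\beta(g)=g^{-1}x$. Pull back \eqref{inv} by the two morphisms $G\to G\times X$ given by $g\mapsto(g,x)$ and $g\mapsto(g,g^{-1}x)$. Their compositions with $\tau$ are $\alpha$ and the constant map $x$, respectively, so we obtain
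$$\alpha^*\cL\simeq\cM,\qquad \cO_G\simeq\cM\otimes\beta^*\cL.$$
Hence there is an isomorphism $\alpha^*\cL\otimes\beta^*\cL\simeq\cO_G$. Take for $f$ the image of $\alpha^*s\otimes\beta^*s$.
\end{proof}

\begin{ex}
Let $\PGL_2$ act on ${\mathbb P}^1$. Take $\cL=\cO(1)$ and $x=(1:0)$, and let $s$ be the first coordinate. Up to a constant factor, $f$ sends the class of $\left(\begin{smallmatrix}a&b\\ c&d\end{smallmatrix}\right)$ to $a\cdot\frac{d}{ad-bc}$. Neither factor is a function on $\PGL_2$, but the product is.
\end{ex}

\section{Invertible sheaves on products with a rational variety}\label{rational}

The following statement is well known (compare \cite{Knop}, \S4; \cite{Sansuc}, Lemme 6.6; \cite{Sancho}, Prop.~5.1).

\begin{prop}\label{product}
Let $Y$ be a smooth rational variety, $y\in Y$ a point and $X$ a normal variety. An invertible sheaf $\cN$ on $Y\times X$ which is trivial on $\{y\}\times X$ is isomorphic to $\cM\boxtimes\cO_X$ for some invertible sheaf $\cM$ on $Y$.
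\end{prop}

\begin{proof}
The variety $Y\times X$ is normal and $Y\times X_{\rm sing}$ has codimension $\geq2$ in it. By (b), we may replace $X$ by its smooth locus.

Let $K=k(X)$, and let $W\subset Y$ be a non-empty open subset isomorphic to an open subset of ${\mathbb A}^d$. The generic fibre $W_K$ of $W\times X\to X$ is open in ${\mathbb A}^d_K$, so it has trivial Picard group, because $K[t_1,\dots,t_d]$ is factorial. A trivialization of $\cN$ on $W_K$ is a rational section of $\cN$ whose divisor does not meet $W_K$. No component of this divisor dominates both $Y$ and $X$, for its generic point would then lie in $W_K$. By dimension, each component is therefore of the form $E\times X$ or $Y\times D$, with $E\subset Y$ or $D\subset X$ a prime divisor. As $Y$ and $X$ are smooth, it follows that $\cN\simeq\cM\boxtimes\cM'$ with $\cM$ and $\cM'$ invertible. Restriction to $\{y\}\times X$ shows that $\cM'$ is trivial.
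\end{proof}

\section{Proof of the affineness criterion}

\begin{thm}[\cite{Sancho}, Thm.~6.1]\label{criterion}
For a smooth connected algebraic group $G$ the following statements hold.
\begin{enumerate}
\item Suppose that $G$ is affine and that $X$ is a normal $G$-variety. Then every invertible sheaf on $X$ is $G$-invariant.
\item Suppose that $G$ acts faithfully on a smooth variety $X$, and that every invertible sheaf $\cL$ on $X$ has a $G$-invariant power $\cL^n$, where $n>0$ may depend on $\cL$. Then $G$ is affine.
\end{enumerate}
In particular, $G$ is affine exactly when all invertible sheaves on all normal $G$-varieties are $G$-invariant.
\end{thm}

\begin{proof}
(1) A smooth connected affine group over an algebraically closed field is a rational variety (\cite{Borel}, Remark in 14.14). If $\cL$ is an invertible sheaf on $X$, then $\cN=\tau^*\cL\otimes(\cO_G\boxtimes\cL)^{-1}$ is trivial on $\{1\}\times X$. By Proposition \ref{product}, $\cN\simeq\cM\boxtimes\cO_X$, that is, $\tau^*\cL\simeq\cM\boxtimes\cL$.

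(2) Let $h\neq1$ be a point of $G$, and choose $x\in X$ with $hx\neq x$. By Lemma \ref{divisor} there is a prime divisor $D$ containing $hx$ but not $x$. It is Cartier, since $X$ is smooth, and by hypothesis $\cO_X(nD)$ is $G$-invariant for some $n>0$. The canonical section $s$ of this sheaf satisfies $s(hx)=0$ and $s(x)\neq0$. Proposition \ref{key} then gives $f\in\cO(G)$ with $f(h)=0$ and $f(1)\neq0$. By Lemma \ref{linear}, $G$ is affine.

The last assertion follows from (1), and from (2) applied to the action of $G$ on itself by left translations.
\end{proof}

\begin{rem}
The proof of (2) only needs, for two distinct points of $X$, a section of a $G$-invariant invertible sheaf vanishing at the first and not at the second. So it applies to a normal $X$ on which every Weil divisor has a positive multiple that is Cartier. It also applies to a variety with arbitrary singularities that carries a single ample $G$-invariant sheaf, since a very ample power of that sheaf is again $G$-invariant and its sections separate points.
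\end{rem}

\begin{thebibliography}{99}

\bibitem{Borel} A. Borel, {\it Linear algebraic groups}, 2nd ed., Graduate Texts in Math. 126, Springer, 1991.

\bibitem{Brion1} M. Brion, {\it Some structure theorems for algebraic groups}, arXiv:1509.03059.

\bibitem{Brion2} M. Brion, {\it Algebraic group actions on normal varieties}, arXiv:1703.09506.

\bibitem{Hartshorne} R. Hartshorne, {\it Algebraic geometry}, Graduate Texts in Math. 52, Springer, 1977.

\bibitem{Knop} F. Knop, H. Kraft, D. Luna, T. Vust, {\it Local properties of algebraic group actions}, in: Algebraische Transformationsgruppen und Invariantentheorie, DMV Sem. 13, Birkh\"auser, 1989, 63--75.

\bibitem{Kollar} J. Koll\'ar, {\it Theorems of Bertini and Chevalley}, arXiv:2605.03115.

\bibitem{Mumford} D. Mumford, {\it Abelian varieties}, Oxford University Press, 1970.

\bibitem{Raynaud} M. Raynaud, {\it Faisceaux amples sur les sch\'emas en groupes et les espaces homog\`enes}, Lecture Notes in Math. 119, Springer, 1970.

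\bibitem{Rosengarten1} Z. Rosengarten, {\it Translation-invariant line bundles on linear algebraic groups}, J. Algebraic Geom. 30 (2021), 433--455.

\bibitem{Rosengarten2} Z. Rosengarten, {\it Picard groups of algebraic groups and an affineness criterion}, C. R. Math. 361 (2023), 559--564.

\bibitem{Sancho} C. Sancho de Salas, F. Sancho de Salas, J.\,B. Sancho de Salas, {\it An affineness criterion for algebraic groups and applications}, arXiv:1802.05901.

\bibitem{Sansuc} J.-J. Sansuc, {\it Groupe de Brauer et arithm\'etique des groupes alg\'ebriques lin\'eaires sur un corps de nombres}, J. Reine Angew. Math. 327 (1981), 12--80.

\end{thebibliography}

\end{document}
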